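\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\sc A short proof of Selivanova's theorems on conservative systems
on $S^2$ with a quartic integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The classical conservative systems on $S^2$ with an integral of fourth degree
in momenta come from the rigid body. On the sphere $u_1^2+u_2^2+u_3^2=1$ their
total energy is
\begin{equation}\label{KG}
\frac{du_1^2+du_2^2+2du_3^2}{2u_1^2+2u_2^2+u_3^2}
-u_1-2B_1u_1u_2-B_2(u_1^2-u_2^2).
\end{equation}
This is the family of Goryachev \cite{Gor}, and $B_1=B_2=0$ gives the case of
Kovalevskaya \cite{Kov}; we take the formula from \cite{HS}.

The sum of a metric $g$ and a potential $V$ will stand for the system with
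Hamiltonian $\frac12g^{ij}p_ip_j+V$. It is \emph{smooth} if $g$ is a smooth
Riemannian metric and $V$ a smooth function on the whole sphere. Two systems
are \emph{equivalent} if $\Phi^*\tilde g=c_1g$ and $\Phi^*\tilde V=c_2V+c_3$
for a diffeomorphism $\Phi$ of $S^2$ and constants $c_1>0$, $c_2\ne0$, $c_3$.
This includes every change of variables on $S^2$.

Selivanova \cite{Se} built further examples from the solution $\psi(y)$ of
\begin{equation}\label{ivp}
\psi'\psi'''+2\psi''^2=3\psi^2,\qquad \psi(0)=0,\quad \psi'(0)=1,\quad
\psi''(0)=0.
\end{equation}
Let $r,\varphi$ be polar coordinates on $S^2=\mathbb{C}\cup\{\infty\}$ and
$y=\log r$. We give a short, self-contained proof of her two theorems.

\begin{theo}\label{th1}
The system
\begin{equation}\label{s1}
H=\frac{d\varphi^2+dy^2}{\psi'^2}-\psi'^2(\psi''-\psi)\cos\varphi
\end{equation}
is smooth on $S^2$ and has an integral of fourth degree in momenta,
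independent of $H$. Its only integrals of degree at most two are $cH+d$ with
constants $c,d$. It is not equivalent to any system \eqref{KG}.
\end{theo}

\begin{theo}\label{th2}
For every $p>0$, all assertions of Theorem \ref{th1} hold for
\begin{equation}\label{s2}
H_p=\frac{\psi'^2-\psi^2+p}{\psi'^2}\,(d\varphi^2+dy^2)
-\frac{\psi'^2(\psi''-\psi)}{\psi'^2-\psi^2+p}\cos\varphi .
\end{equation}
No two of the systems $H$ and $H_p$, $p>0$, are equivalent.
\end{theo}

The proof in \cite{Se} rests on a phase plane analysis of \eqref{ivp}, a
fourth-order partial differential equation for integrability, and a
classification of the quadratic integrals of all metrics of revolution on
$S^2$. Hadeler noticed that \eqref{ivp} can be solved by a quadrature. With
this, Hadeler and Selivanova \cite{HS} shortened the first step, enlarged the
families and found the range $p>0$; they kept the other two steps. Yehia
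\cite{Ye} constructed large local families with explicit quartic integrals
(see also \cite{Ye2}). Valent \cite{Va} obtained explicit integrals for
families containing \eqref{s1} and \eqref{s2} by solving a differential
system for their coefficients. He studied their extension to the sphere,
using Jacobi elliptic functions in the case of \eqref{s1}, and he also
excluded cubic integrals, a question not treated here.

We use Hadeler's quadrature, and our integral \eqref{F} is a special case of
those in \cite[Theorems 2 and 3]{Va}. The holomorphic coefficient of a
polynomial integral goes back to Birkhoff \cite{Bir} and Kolokol'tsov
\cite{Kol}, and \eqref{BD} below is a form of the Bertrand--Darboux equation.
Recognizing parallels as level lines of the curvature follows Dullin and
Matveev \cite{DM}.

The main simplification, which we have not seen elsewhere, is to work
\emph{on the equator}. There the Bertrand--Darboux equation becomes two
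elementary ordinary differential equations, so no classification is needed.
One of them is $v''+\kappa v=0$, and the same number $\kappa$ distinguishes
the systems from one another. In addition, the quartic integral is verified
for both families together by three differentiations, and its regularity at
the poles is read off from Cartesian formulas.

Section 2 solves \eqref{ivp}, Section 3 treats the integrals on the cylinder
$0<r<\infty$, and Section 4 completes the proofs on the sphere.

\section{The solution and its behaviour at infinity}

\begin{prop}\label{sol}
The solution $\psi$ of \eqref{ivp} is an odd analytic function on $\R$ with
$\psi'=(1+\psi^4)^{1/4}$. Near $r=0$, the functions $m=-r\psi$ and $n=r\psi'$
are analytic in $r^2$ and positive, the point $r=0$ included.
\end{prop}

\noindent{\em Proof.}
The formula $y=\int_0^\psi(1+s^4)^{-1/4}ds$ defines an odd analytic
diffeomorphism of $\R$. Its inverse satisfies $\psi'^4=1+\psi^4$ and
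$\psi'>0$. Differentiating and cancelling $\psi'$ gives
$\psi'^2\psi''=\psi^3$, and doing so again gives the equation in
\eqref{ivp}. The initial conditions hold, and the solution is unique because
$\psi'\neq0$.

For $y<0$, the function $\sigma=-1/\psi$ satisfies
$\sigma'=\sigma(1+\sigma^4)^{1/4}$ and tends to $0$ as $y\to-\infty$. Hence
$y=\log\sigma+k(\sigma^2)$ with $k$ analytic near $0$, that is,
$r^2=\sigma^2e^{2k(\sigma^2)}$. By the inverse function theorem $\sigma^2$ is
analytic in $r^2$. So are $m=e^{k(\sigma^2)}>0$ and $n=(m^4+r^4)^{1/4}>0$.
\hfill$\Box$

\medskip
Put
$$
\rho=\psi'^2-\psi^2=\frac1{\psi'^2+\psi^2},\qquad f=\psi-\psi''.
$$
From $\psi'^2\psi''=\psi^3$ and from the definition of $\rho$ we get
\begin{equation}\label{id}
\psi'^2f=\psi\rho,\qquad \rho'=-2\psi'f.
\end{equation}
Take $(\alpha,\beta)=(1,0)$ for \eqref{s1} and $(\alpha,\beta)=(p,1)$ for
\eqref{s2}. Both systems then have the metric $g=\lambda(d\varphi^2+dy^2)$
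and the potential $V$, where
\begin{equation}\label{lV}
\lambda=\frac{\alpha+\beta\rho}{\psi'^2},\qquad
V=\frac{f\cos\varphi}{\lambda}=\frac{\psi\rho\cos\varphi}{\alpha+\beta\rho}.
\end{equation}
Since $0<\rho\le(1+\psi^2)^{-1}$, the potential is bounded. Near the equator
$y=0$ we have $\psi=y+O(y^5)$, and therefore
\begin{equation}\label{jet}
f=y+O(y^3),\qquad \lambda=\lambda(0)(1-\kappa y^2)+O(y^4),\qquad
\kappa=\frac{\beta}{\alpha+\beta}\in[0,1).
\end{equation}

\section{Integrals of second and fourth degree}

From now on $H$ denotes either Hamiltonian. With $L=p_\varphi$ and $P=p_y$ it
is $H=(L^2+P^2)/(2\lambda)+V$. On a level $H=E$ put
$$
\Lambda=\lambda(E-V)=E\lambda-f\cos\varphi,
$$
and let a dot denote $\lambda\,d/dt$. Hamilton's equations take the
Maupertuis form
\begin{equation}\label{eq}
\dot\varphi=L,\quad \dot y=P,\quad \dot L=\Lambda_\varphi=f\sin\varphi,\quad
\dot P=\Lambda_y,\qquad L^2+P^2=2\Lambda.
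\end{equation}

\begin{prop}\label{quad}
Every smooth integral $Q$ of degree at most two in momenta equals $cH+d$ with
constants $c,d$.
\end{prop}

\noindent{\em Proof.}
By reversibility, the parts of $Q$ that are even and odd in momenta are both
integrals. It suffices to treat even $Q$. Indeed, the square of the odd part
is then of the form $cH+d$; it vanishes on a line in each fibre, so $c=d=0$.

Put $z=\varphi+iy$ and $\xi=L-iP$, so that $\dot z=\bar\xi$,
$\dot\xi=2\Lambda_z$ and $|\xi|^2=2\Lambda$. We can write
$Q=\Re(a\xi^2)+cH+d$, where $a$ is a complex function and $c,d$ are real
functions on the cylinder. On the level $H=E$, with $b=cE+d$,
$$
0=\dot Q=\Re\bigl[a_{\bar z}\,\xi^3
+2(\Lambda a_z+2\Lambda_za+b_{\bar z})\,\xi\bigr].
$$
If $E>\sup V$, then $\xi$ runs over a full circle above each point, so both
coefficients vanish. Thus $a$ is holomorphic and
$b_{\bar z}=-\Lambda a'-2\Lambda_za$. Since $b_{z\bar z}$ is real,
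\begin{equation}\label{BD}
\Im\,(\Lambda a''+3\Lambda_za'+2\Lambda_{zz}a)=0.
\end{equation}
This holds for all large $E$, so it holds separately with $f\cos\varphi$ and
with $\lambda$ in place of $\Lambda$.

On the equator write $a=u(\varphi)+iv(\varphi)$. By \eqref{jet}, the triple
$(\Lambda,\Lambda_z,\Lambda_{zz})$ there is
$(0,-\frac i2\cos\varphi,\frac i2\sin\varphi)$ for $f\cos\varphi$, and
$\lambda(0)\,(1,0,\frac\kappa2)$ for $\lambda$. So \eqref{BD} gives
$$
3u'\cos\varphi=2u\sin\varphi,\qquad v''+\kappa v=0.
$$
By the first equation $u^3\cos^2\varphi$ is constant. It vanishes at
$\varphi=\pi/2$, so $u=0$. By the second, $v$ is constant, because it is
$2\pi$-periodic and $0\le\kappa<1$. Hence the holomorphic function $a$ equals
the constant $iv$ everywhere, and \eqref{BD} for $\lambda$ reads
$v\lambda''(y)\equiv0$. But $\lambda$ is positive and tends to $0$ as
$|y|\to\infty$, so it is not affine. Thus $a=0$ and $b_{\bar z}=0$. The real
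function $b=cE+d$ is therefore constant for every large $E$, and so $c$ and
$d$ are constant.
\hfill$\Box$

\begin{prop}\label{quart}
With $G=\psi'P\sin\varphi-\psi L\cos\varphi$, the function
\begin{equation}\label{F}
F=L^4-4\beta HL^2-4LG-2\rho\sin^2\varphi
\end{equation}
is an integral.
\end{prop}

\noindent{\em Proof.}
Fix a level $H=E$. By \eqref{lV},
$\psi'^2\Lambda=E(\alpha+\beta\rho)-\psi\rho\cos\varphi$. Differentiating
$\dot\psi=\psi'P$ and using \eqref{eq} and \eqref{id}, we get
$$
\ddot\psi=\psi''(2\Lambda-L^2)+\psi'\Lambda_y
=-\psi''L^2+\frac{(\psi'^2\Lambda)_y}{\psi'}
=-\psi''L^2-2\beta Ef+(2\psi f-\rho)\cos\varphi.
$$
Since $G=\dot\psi\sin\varphi-\psi L\cos\varphi$ and $f\sin\varphi=\dot L$,
$$
\dot G=(\ddot\psi+\psi L^2)\sin\varphi-\psi\dot L\cos\varphi
=(L^2-2\beta E+\psi\cos\varphi)\dot L-\rho\sin\varphi\cos\varphi.
$$
In $G\dot L+L\dot G$ the terms $\psi L\dot L\cos\varphi$ cancel. With
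$\dot\rho=-2f\dot\psi$ there remains
\begin{align*}
(LG)^{\textstyle\cdot}
&=(L^3-2\beta EL)\dot L+f\dot\psi\sin^2\varphi-\rho L\sin\varphi\cos\varphi\\
&=\bigl(\tfrac14L^4-\beta EL^2-\tfrac12\rho\sin^2\varphi\bigr)^{\textstyle\cdot}.
\end{align*}
This says that $\dot F=0$.
\hfill$\Box$

\section{The systems on $S^2$}

\noindent{\em Proof of Theorem \ref{th1}.}
We argue for both choices of $(\alpha,\beta)$ at once.

\smallskip
{\em Smoothness.} Near $r=0$ use $x_1=r\cos\varphi$ and $x_2=r\sin\varphi$.
Then
$$
L=x_1p_{x_2}-x_2p_{x_1},\qquad P=x_1p_{x_1}+x_2p_{x_2},\qquad
P\sin\varphi+L\cos\varphi=rp_{x_2}.
$$
With $m,n$ from Proposition \ref{sol} we have $\rho=r^2/(m^2+n^2)$ and
$\psi'+\psi=r\rho/(m+n)$. Hence
$$
g=\frac{\alpha+\beta\rho}{n^2}\,(dx_1^2+dx_2^2),\qquad
V=\frac{-m\,x_1}{(\alpha+\beta\rho)(m^2+n^2)},
$$
$$
\rho\sin^2\varphi=\frac{x_2^2}{m^2+n^2},\qquad
G=-\psi rp_{x_2}+(\psi'+\psi)P\sin\varphi=mp_{x_2}+\frac{\rho\,x_2P}{m+n}.
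$$
All these expressions are analytic at the origin, and $g$ is positive
definite because $\alpha>0$. The antipodal map
$(\varphi,y,L,P)\mapsto(\varphi+\pi,-y,L,-P)$ exchanges the poles, and it
preserves $H$ and $F$ because $\psi$ is odd. So $g$ and $V$ are analytic on
$S^2$, and $F$ is analytic on $T^*S^2$ and polynomial in momenta.

\smallskip
{\em Integrals.} By Proposition \ref{quart} and continuity, $F$ is an
integral on $T^*S^2$. On the fibre over $\varphi=y=0$ it equals
$L^4-4\beta HL^2$, a quartic form that is not constant on the circles
$H=E>0$. Thus $F$ has degree four and, by analyticity, $dH\wedge dF\ne0$ on
an open dense set. The integrals of degree at most two are given by
Proposition \ref{quad}.

\smallskip
{\em Comparison with \eqref{KG}.} The curvature
$K=-(\log\lambda)''/(2\lambda)$ is an analytic function of $y$. By
\eqref{jet}, the equator $\Gamma$ is a simple closed geodesic of length
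$\ell=2\pi\sqrt{\lambda(0)}$, and
\begin{equation}\label{inv}
\ell^2K|_\Gamma=4\pi^2\kappa.
\end{equation}
On a round sphere this product would be $4\pi^2$, so $K$ is not constant. By
analyticity, $\Gamma$ is a connected component of a level set of $K$.

Let $\Phi$ be an equivalence with a system $(\tilde g,\tilde V)$ whose metric
is rotationally symmetric. Choose a parallel $C$ of $\tilde g$, other than a
pole, that meets $\Phi(\Gamma)$. The curvature of $\tilde g$ is constant on
$C$, so the circle $\Phi^{-1}(C)$ lies in $\Gamma$ and hence equals $\Gamma$.
Since $V=0$ on $\Gamma$, we conclude:
\begin{equation}\label{par}
\Phi(\Gamma)\ \text{is a parallel on which}\ \tilde V\ \text{is constant}.
\end{equation}
The metric in \eqref{KG} is rotationally symmetric. On the parallel
$u_1+iu_2=Re^{i\theta}$, $R>0$, the potential is
$-R\cos\theta-R^2(B_1\sin2\theta+B_2\cos2\theta)$, which is not constant
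because its first harmonic is nonzero. So no equivalence exists.
\hfill$\Box$

\medskip
\noindent{\em Proof of Theorem \ref{th2}.}
Only the last assertion remains. By \eqref{lV}, the equator is the only
parallel on which $V$ is constant. So by \eqref{par} an equivalence between
two of our systems maps equator to equator. The left side of \eqref{inv} is
unchanged by isometries and by constant rescalings of the metric, so the two
systems have the same $\kappa$. Finally, $\kappa=0$ for \eqref{s1} and
$\kappa=1/(1+p)$ for \eqref{s2}, and these values are all distinct.
\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{Bir} G.~D. Birkhoff, \emph{Dynamical Systems}, Amer. Math. Soc.
Colloq. Publ. 9, 1927.

\bibitem{DM} H.~R. Dullin and V.~S. Matveev, A new integrable system on the
sphere, \emph{Math. Res. Lett.} 11 (2004), 715--722; arXiv:math/0406209.

\bibitem{Gor} D.~N. Goryachev, New cases of integrability of Euler's
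dynamical equations, \emph{Warshav. Univ. Izv.} 3 (1916), 1--13 (Russian).

\bibitem{HS} K.~P. Hadeler and E.~N. Selivanova, On the case of Kovalevskaya
and new examples of integrable conservative systems on $S^2$, \emph{Regul.
Chaotic Dyn.} 4 (1999), no.~3, 45--52; arXiv:math/9801063.

\bibitem{Kol} V.~N. Kolokol'tsov, Geodesic flows on two-dimensional manifolds
with an additional first integral that is polynomial in the velocities,
\emph{Math. USSR-Izv.} 21 (1983), 291--306.

\bibitem{Kov} S. Kowalevski, Sur le probl\`eme de la rotation d'un corps
solide autour d'un point fixe, \emph{Acta Math.} 12 (1889), 177--232.

\bibitem{Se} E.~N. Selivanova, New families of conservative systems on $S^2$
possessing an integral of fourth degree in momenta, arXiv:dg-ga/9712018.

\bibitem{Va} G. Valent, On a class of integrable systems with a quartic first
integral, \emph{Regul. Chaotic Dyn.} 18 (2013), 394--424; arXiv:1304.5859.

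\bibitem{Ye} H.~M. Yehia, Two-dimensional conservative mechanical systems
with quartic second integral, \emph{Regul. Chaotic Dyn.} 11 (2006), 103--122.

\bibitem{Ye2} H.~M. Yehia, Comments on two papers by Galliano Valent,
concerning integrable Hamiltonian systems admitting quartic and cubic
integrals, arXiv:1305.0026.

\end{thebibliography}

\end{document}
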